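\documentclass[11pt, a4paper, leqno]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newlist{Aconditions}{enumerate}{1}
\setlist[Aconditions]{label=\textup{(A\textsubscript{\arabic*})}}
\newlist{iconditions}{enumerate}{1}
\setlist[iconditions]{label=\textup{(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of an approximation theorem for\\
continuous rational maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
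\maketitle

\begin{abstract}
Kucharz and Kurdyka conjectured that one mod~$2$ cohomology class decides
whether a continuous map from a compact nonsingular real algebraic variety
$V$ into the $p$-sphere is a limit of nice continuous rational maps. They
proved this for certain products $V = X \times \SB^d$, and Kucharz later
extended it to all $V$ with $\dim V < 2p$ by means of Benoist's theorem on
smoothing by linkage. We give a short proof in the whole range
$\dim V < 2p$. It starts from the classical Nash--Tognoli theorem for maps,
and uses the \L{}ojasiewicz inequality and one dimension count in place of
resolution of singularities or linkage.
\end{abstract}

\section{Introduction and main results}\label{sec-1}

Approximation of maps into spheres by continuous rational maps is closely
tied to approximation of smooth submanifolds by algebraic ones, cf.\
\cite{K09, K14, K24, KK}. Exploiting this link, Kucharz and Kurdyka
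\cite{KK} proposed a cohomological description of the maps that can be
approximated, and their main theorem confirms it in a special case. The
purpose of this note is to give a simpler proof of that theorem. The present
section contains the statements and a comparison with earlier work; the
proofs occupy Section~\ref{sec-2}.

\emph{Real algebraic varieties} are the affine ones of \cite{BCR}, and their
morphisms are the \emph{regular maps}. Nonsingular varieties have pure
dimension. Topological terms refer to the Euclidean topology unless the
Zariski topology is named, and \emph{smooth} means of class $\Cinf$.

Let $V$ be a compact nonsingular real algebraic variety and let
$\SB^p \subseteq \R^{p+1}$ be the unit sphere, $p \geq 1$. A continuous map
$g \colon V \to \SB^p$ is \emph{continuous rational} if it is regular on some
Zariski open dense subset of $V$. We write $P(g)$ for the complement of the
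largest such subset, and call $g$ \emph{nice} if $g(P(g)) \neq \SB^p$.
Approximation of continuous maps always means uniform approximation.

For brevity, an \emph{algebraic submanifold} of $V$ will mean a compact
nonsingular Zariski \emph{locally} closed subvariety, possibly empty. A
compact smooth submanifold $M \subseteq V$ of codimension $p$ has a
Poincar\'e dual class $[M]^V \in H^p(V; \Z/2)$. An orientation of its normal
bundle determines an integral lift of this class, namely the image of the
Thom class in $H^p(V; \Z)$. Following \cite{KK}, we call a class in
$H^p(V; \Z)$ or $H^p(V; \Z/2)$ \emph{adapted} if it arises in this way from
an algebraic submanifold with trivial normal bundle. The adapted classes
generate subgroups $A^p(V; \Z)$ and $A^p(V; \Z/2)$. We fix a generator $s_p$
of $H^p(\SB^p; \Z)$ and denote its reduction mod~$2$ by $\bar{s}_p$.

\begin{theorem}\label{th-main}
Let $V$ be a compact nonsingular real algebraic variety and let $p$ be a
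positive integer with $\dim V < 2p$. The following properties of a
continuous map $f \colon V \to \SB^p$ are equivalent:
\begin{Aconditions}
\item\label{A1} $f$ is a uniform limit of nice continuous rational maps.
\item\label{A2} The homotopy class of $f$ contains a nice continuous rational
map.
\item\label{A3} $f^*(s_p)$ is adapted.
\item\label{A4} $f^*(\bar{s}_p)$ is adapted.
\item\label{A5} $f^*(s_p)$ lies in $A^p(V; \Z)$.
\item\label{A6} $f^*(\bar{s}_p)$ lies in $A^p(V; \Z/2)$.
\end{Aconditions}
\end{theorem}

The conjecture of Kucharz and Kurdyka is the same assertion without the bound
on $\dim V$. Their theorem is the following immediate consequence, for which
the inequality $n + 1 \leq p$ is not needed.

\begin{corollary}[{\cite[Theorem~1.5]{KK}}]\label{cor-KK}
Let $X$ be an $n$-dimensional compact nonsingular real algebraic variety. If
$d$ and $p$ are positive integers with $n + 1 \leq p$ and
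$n + d + 2 \leq 2p$, then \ref{A1}--\ref{A6} are equivalent for every
continuous map from $V = X \times \SB^d$ into $\SB^p$.
\end{corollary}

\begin{remark}
For $p = 4$, Theorem~\ref{th-main} also contains
\cite[Theorems~1.8 and~1.9]{KK}, which concern varieties of dimension at
most~$7$. It says nothing about \cite[Theorem~1.7]{KK} in higher dimensions.
\end{remark}

The statement of Theorem~\ref{th-main} is not new. It is due to Kucharz
\cite[Theorem~1.9]{K24}, who treats $\mathcal{C}^k$ approximation as well.
Our contribution is the proof, which we now compare with the earlier ones.

In all of them the task is to move a regular fiber $M$ of a smooth map $f$
onto an algebraic submanifold. Condition \ref{A6} and the Nash--Tognoli
theorem for maps show that $M$ is close to the image of a regular map
$j \colon W \to V$, where $W$ is a nonsingular variety diffeomorphic to $M$.
The difficulty is that the Zariski closure of $j(W)$ may be singular at
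points of $j(W)$, because nonreal points of a complexification of $W$ can be
mapped there. In \cite{KK} this is overcome by a theorem of Akbulut and King
\cite[Theorem~F]{AK92}, which requires a spare factor $\R$. That theorem is
then combined with Whitney's embedding and isotopy theorems, a result
converting isotopy into approximation, and resolution of singularities. The
proof in \cite{K24} rests instead on a theorem of Benoist \cite{Be}, which
yields a Zariski \emph{closed} subvariety. It is proved by refining
Hironaka's smoothing of cycles \cite{Hi}, through long chains of linked
Cohen--Macaulay schemes. For recent progress on submanifolds of $\R^n$, see
Banecki \cite{Ba}.

We use none of these approximation or smoothing theorems. The graph of $j$
in $V \times \SB^k$ has trivial normal bundle, so it is a part of the zero
set of $p + k$ polynomials. A suitable denominator sends the remaining real
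zeros to infinity (Lemma~\ref{lem-fiber}). The graph then becomes an entire
fiber of a continuous rational map, and its equations can be perturbed
freely. After one generic linear perturbation it projects isomorphically
onto an algebraic submanifold of $V$ (Lemma~\ref{lem-move}). The same
denominator construction gives a formula for the maps approximating $f$
(Lemma~\ref{lem-approx}).

Several ingredients are borrowed, although their proofs are included. The
computation of characteristic numbers comes from
\cite[Lemmas~2.2 and~2.3]{KK}. Lemma~\ref{lem-fiber} is a form of Kucharz's
rational Pontryagin--Thom construction \cite{K09}, and Lemma~\ref{lem-approx}
is essentially his criterion \cite[Theorem~1.2]{K14}. Moving a subvariety as
a part of a complete intersection, and counting pairs of points in the fibers
of a projection, are ideas found in \cite{Hi} and \cite[Section~1]{Be}. The
last step of Lemma~\ref{lem-move} is standard, cf.\ \cite[Lemma~10]{AK92} and
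\cite[Section~2]{Ba}. What we add is the observation that, once
Lemma~\ref{lem-fiber} is applied to the graph, a single such count suffices.

\section{Proofs}\label{sec-2}

Besides basic differential topology and algebraic geometry, we rely on two
classical theorems. Bordism is always unoriented.

\begin{theorem}[{Thom, Conner--Floyd; \cite[Section~17]{Co}}]\label{th-CF}
Let $V$ be a compact smooth manifold. The bordism class of a continuous map
$e \colon M \to V$, where $M$ is a closed smooth manifold of a given
dimension, is determined by the numbers
\begin{equation*}
\langle w_I(M) \smile e^*(u), [M] \rangle \in \Z/2,
\end{equation*}
where $u \in H^*(V; \Z/2)$ and $w_I$ runs through the monomials in the
Stiefel--Whitney classes.
\end{theorem}

\begin{theorem}[{Nash--Tognoli theorem for maps;
\cite[Theorem~2.8.4]{AKbook}, cf.\ \cite[Proposition~4.1]{BT}}]\label{th-NT}
Let $e \colon M \to V$ be a smooth map from a closed manifold into a compact
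nonsingular real algebraic variety. Suppose that $e$ is bordant to a regular
map defined on a compact nonsingular real algebraic variety, possibly empty.
Then $e$ can be approximated in the $\Cinf$ topology by maps
$j \circ \theta$, where $\theta \colon M \to W$ is a diffeomorphism onto a
nonsingular real algebraic variety and $j \colon W \to V$ is regular.
\end{theorem}

We also use the \L{}ojasiewicz inequality \cite[Corollary~2.6.7]{BCR}: if
$\alpha$ and $\beta$ are continuous semialgebraic functions on a compact
semialgebraic set and $\alpha^{-1}(0) \subseteq \beta^{-1}(0)$, then
$|\beta|^l \leq c|\alpha|$ for some integer $l \geq 1$ and some $c > 0$.

Ambient varieties will be regarded as algebraic subsets of Euclidean spaces,
so that polynomial maps on them make sense. Stereographic projection
identifies $\SB^r$ with $\R^r \cup \{\infty\}$, biregularly on~$\R^r$.

\begin{lemma}\label{lem-fiber}
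Let $Z$ be an algebraic submanifold of a compact nonsingular real algebraic
variety $Y$. Let $f$ be a smooth submersion from a neighborhood of $Z$ into
$\R^r$, with $f^{-1}(0) = Z$. For every $\varepsilon > 0$ there are
polynomial maps $G \colon Y \to \R^r$ and $q \colon Y \to \R$ such that the
map
\begin{equation*}
\varphi \colon Y \to \SB^r, \qquad
\varphi =
\begin{cases}
G/q & \text{where } q \neq 0,\\
\infty & \text{where } q = 0,
\end{cases}
\end{equation*}
has the following properties:
\begin{iconditions}
\item\label{fiber-i} $\varphi$ is continuous, $\varphi^{-1}(0) = Z$, and
$\varphi$ is a submersion along $Z$.
\item\label{fiber-ii} $|\varphi - f| \leq \varepsilon |\varphi|$ in a
neighborhood of $Z$.
\end{iconditions}
\end{lemma}

\begin{proof}
Let $h_1, \ldots, h_s$ generate the ideal of polynomials vanishing on $Z$. As
$Z$ is nonsingular, their differentials span its conormal bundle. Hence
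$df = \sum b_i \, dh_i$ along $Z$ for some continuous maps
$b_i \colon Z \to \R^r$. Choose polynomial maps $\tilde{b}_i$ close to $b_i$
on $Z$ and put $F = \sum \tilde{b}_i h_i$. Then $F$ vanishes on $Z$, and
along $Z$ its differential is close to $df$, hence surjective.

By the Jacobian criterion, at each $z \in Z$ the algebraic set $F^{-1}(0)$ is
nonsingular of local dimension $\dim Z$, so it coincides with $Z$ in a
Zariski neighborhood of $z$. Thus $S = F^{-1}(0) \setminus Z$ is Zariski
closed, say $S = h^{-1}(0)$ for a polynomial function $h$ on $Y$. On a
compact semialgebraic neighborhood of $S$ disjoint from $Z$, the
\L{}ojasiewicz inequality gives $|h|^l \leq c|F|$. Setting $q = h^{2l}$, we
see that $|F|/q$ tends to infinity as one approaches $S$. Therefore
\begin{equation*}
\varphi = \Bigl( 1 + \frac{\delta}{q} \Bigr) F,
\end{equation*}
extended by $\infty$ on $S$, satisfies \ref{fiber-i} for every $\delta > 0$.

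Along $Z$ we have $d\varphi = (1 + \delta/q)\, dF$. Choosing first the
$\tilde{b}_i$ and then $\delta$, we make this as close to $df$ as we wish.
Both $\varphi$ and $f$ vanish on $Z$, and $df$ is invertible in the normal
directions, so \ref{fiber-ii} follows from Taylor's formula.
\end{proof}

The next lemma is the main step, and the only one that involves the bound on
$\dim V$.

\begin{lemma}\label{lem-move}
Let $j \colon W \to V$ be a regular map between compact nonsingular real
algebraic varieties. Suppose that $j$ is a smooth embedding with trivial
normal bundle of rank $p$, and that $\dim V < 2p$. Then $j$ can be
approximated in the $\Cinf$ topology by smooth embeddings whose images are
algebraic submanifolds of $V$.
\end{lemma}

\begin{proof}
\emph{Step 1: perturbing the graph.} We may assume that $V \subseteq \R^m$
and $W \subseteq \SB^k \setminus \{\infty\}$. Write the points of
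$Y = V \times \SB^k$ as $(x, t) \in \R^m \times \R^{k+1}$ and put
$\pi(x, t) = x$. The graph
\begin{equation*}
\Gamma = \{ (j(w), w) \mid w \in W \}
\end{equation*}
is an algebraic submanifold of $Y$ of codimension $r = p + k$. Its normal
bundle is the sum of the normal bundle of $j$ and $T\SB^k|_W$, and so is
trivial. A tubular neighborhood therefore provides a submersion to which
Lemma~\ref{lem-fiber} applies. We obtain
$\varphi = G/q \colon Y \to \SB^r$ with $\varphi^{-1}(0) = \Gamma$.

Let $U = Y \setminus q^{-1}(0)$. For a linear map
$a \colon \R \times \R^{k+1} \to \R^r$, set
\begin{equation*}
\Gamma_a = \{ (x, t) \in U \mid \varphi(x, t) = a(1, t) \}.
\end{equation*}
Since $\varphi$ is continuous on the compact space $Y$, it stays away from
$0$ outside any given neighborhood of $\Gamma$, and this neighborhood
contains $\Gamma_a$ once $a$ is small. Moreover, $\varphi$ is a submersion
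along $\Gamma$. Hence, for small $a$, the set $\Gamma_a$ is an algebraic
submanifold of $Y$, and by the implicit function theorem it is the image of
an embedding $\Gamma \to Y$ that tends to the inclusion in the $\Cinf$
topology as $a \to 0$. In particular, $\pi|_{\Gamma_a}$ is a smooth
embedding, and $\pi(\Gamma_a)$ is the image of an embedding of $W$ close to
$j$. It remains to find arbitrarily small $a$ for which $\pi(\Gamma_a)$ is an
algebraic submanifold.

\emph{Step 2: choosing $a$.} Let $\PB = \PB^{k+r+1}(\CB)$. At all real or
complex points with $q(x, t) \neq 0$, define
\begin{equation*}
\sigma(x, t) = [\, 1 : t : G(x, t)/q(x, t) \,] \in \PB.
\end{equation*}
The map $(x, t) \mapsto (x, \sigma(x, t))$ identifies $U$ biregularly with a
Zariski locally closed set of real points of $\CB^m \times \PB$. Let $E$ be
the complex Zariski closure of this set, so that $\dim E = \dim V + k$. We
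keep the name $\pi$ for the projection $\CB^m \times \PB \to \CB^m$.

Let $L$ be the space of complex linear maps $\CB^{k+2} \to \CB^r$, and for
$a \in L$ let $\Lambda_a \subseteq \PB$ be the projectivized graph of $a$. If
$a$ is real, then $\Gamma_a = U \cap (\CB^m \times \Lambda_a)$. Given two
distinct points of $\PB$, the set of those $a \in L$ for which $\Lambda_a$
contains both is empty or has codimension $2r$. Indeed, when it is nonempty,
it is defined by prescribing the values of $a$ on two linearly independent
vectors.

Denote by $\SB^k_{\CB} \subseteq \CB^{k+1}$ the complex quadric
$\sum t_i^2 = 1$, and consider the complex variety
\begin{equation*}
D = \{ ((x, \xi), t) \in E \times \SB^k_{\CB} \mid
q(x, t) \neq 0, \ \sigma(x, t) \neq \xi \}.
\end{equation*}
We have
\begin{equation*}
\dim D \leq \dim V + 2k < 2p + 2k = 2r.
\end{equation*}
The subvariety of $D \times L$ on which both $\xi$ and $\sigma(x, t)$ lie in
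$\Lambda_a$ thus has dimension less than $\dim L$, and its projection is
contained in a proper algebraic subset of $L$. There are arbitrarily small
real $a$ outside this subset. Fix one of them. By construction,
\begin{equation}\label{eq-one}\tag{$\ast$}
\text{each $y \in \Gamma_a$ is the only point of
$E \cap (\CB^m \times \Lambda_a)$ lying over $\pi(y)$.}
\end{equation}

\emph{Step 3: projecting.} Let
$C \subseteq E \cap (\CB^m \times \Lambda_a)$ be the complex Zariski closure
of $\Gamma_a$. The morphism $\pi_C = \pi|_C \colon C \to \CB^m$ is projective
and defined over $\R$. Let $y \in \Gamma_a$. The Zariski tangent space of $C$
at $y$ is $T_y\Gamma_a \otimes \CB$, on which $d\pi$ is injective. Together
with \eqref{eq-one}, this shows that the scheme-theoretic fiber of $\pi_C$
over $\pi(y)$ is one reduced point. Being projective, $\pi_C$ is then finite
over a Zariski neighborhood of $\pi(y)$. By Nakayama's lemma, it is a closed
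embedding over a smaller one.

Let $\Omega \subseteq \CB^m$ be the largest Zariski open set over which
$\pi_C$ is a closed embedding. It contains $\pi(\Gamma_a)$ and is invariant
under conjugation. Hence $\pi$ maps the set of real points of
$\pi_C^{-1}(\Omega)$ biregularly onto a Zariski closed subset of
$\Omega \cap \R^m$. The real points of $C$ form the real Zariski closure of
$\Gamma_a$, in which $\Gamma_a$ is Zariski open. It follows that
$\pi(\Gamma_a)$ is Zariski locally closed and biregularly isomorphic to
$\Gamma_a$. So it is an algebraic submanifold of~$V$.
\end{proof}

A second application of Lemma~\ref{lem-fiber} leads from submanifolds back to
maps.

\begin{lemma}\label{lem-approx}
Let $V$ be a compact nonsingular real algebraic variety and let
$f \colon V \to \SB^p$ be a smooth map having $0$ as a regular value. If
$Z = f^{-1}(0)$ is an algebraic submanifold of $V$, then $f$ is a uniform
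limit of nice continuous rational maps.
\end{lemma}

\begin{proof}
The inversion $\iota(u) = u/|u|^2$, which exchanges $0$ and $\infty$, is the
reflection of $\SB^p$ in the equator, and thus a biregular isometry. For
nonzero $u, v \in \R^p$ we have $|\iota u - \iota v| = |u - v|/(|u||v|)$.
Translation $\SB^p \times \R^p \to \SB^p$, with $\infty + b = \infty$, is a
regular map; near $\infty$ this is seen from the identity
\begin{equation*}
\iota(\iota v + b) =
\frac{v + |v|^2 b}{1 + 2\langle v, b \rangle + |v|^2 |b|^2}.
\end{equation*}

Given $\varepsilon > 0$, take $\varphi = G/q$ as in Lemma~\ref{lem-fiber}. On
$V \setminus Z$ both $\iota f$ and $\iota\varphi$ are continuous maps into
$\R^p$. By \ref{fiber-ii}, there is an open neighborhood $O$ of $Z$ with
\begin{equation*}
|\iota\varphi - \iota f| \leq \varepsilon |\iota f|
\quad \text{on } O \setminus Z.
\end{equation*}
Let $\chi \colon V \to [0, 1]$ be continuous, equal to $0$ near $Z$ and to
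$1$ outside $O$. By the Weierstrass theorem, some polynomial map
$Q \colon V \to \R^p$ is within $\varepsilon$ of the continuous map
$\chi \cdot (\iota f - \iota\varphi)$, extended by $0$ on $Z$. Define
\begin{equation*}
g = \iota(\iota\varphi + Q) \colon V \to \SB^p.
\end{equation*}
This map is continuous. It is regular outside $S = q^{-1}(0)$, and on $S$ it
agrees with the regular map $\iota Q$, which omits the value $0$. The union
of $V \setminus S$ and the Zariski interior of $S$ is Zariski open and dense.
Hence $g$ is continuous rational with $P(g) \subseteq S$, and it is nice.

On $Z$ we have $g = f = 0$, while on $V \setminus Z$,
\begin{equation*}
|\iota g - \iota f| \leq (1 - \chi)\,|\iota\varphi - \iota f| + \varepsilon
\leq \varepsilon (1 + |\iota f|).
\end{equation*}
The chordal distance in $\SB^p$ between $u, v \in \R^p$ equals
$2|u - v|/\sqrt{(1 + |u|^2)(1 + |v|^2)}$. Since $\iota$ is an isometry, $g$
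is everywhere within $3\varepsilon$ of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Sufficiently close maps are homotopic, so \ref{A1} implies \ref{A2}. Suppose
that $f$ is homotopic to a nice continuous rational map $g$. The set
$g(P(g))$ is compact and different from $\SB^p$, so by Sard's theorem its
complement contains a regular value $y$ of $g|_{V \setminus P(g)}$. Then
$g^{-1}(y)$ is an algebraic submanifold with trivial normal bundle, and a
generator of $H^p(\SB^p, \SB^p \setminus \{y\}; \Z)$ pulls back to its Thom
class. Thus $f^*(s_p) = g^*(s_p)$ is adapted, and \ref{A2} implies \ref{A3}.
By the definitions, \ref{A3} implies \ref{A4} and \ref{A5}, and each of these
implies \ref{A6}.

Now assume \ref{A6}; we prove \ref{A1}. After approximating $f$ and composing
it with a rotation, we may assume that $f$ is smooth and that $0$ is a
regular value. Put $M = f^{-1}(0)$. If $M$ is empty, the Weierstrass theorem
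applied to $\iota f \colon V \to \R^p$ approximates $f$ by regular maps.
Otherwise $M$ is a codimension $p$ submanifold with trivial normal bundle,
and
\begin{equation*}
[M]^V = f^*(\bar{s}_p) = [Z_1]^V + \cdots + [Z_s]^V
\end{equation*}
for some algebraic submanifolds $Z_i$ of codimension $p$ with trivial normal
bundles.

If $N$ is any one of $M, Z_1, \ldots, Z_s$, then $w_I(N) = w_I(V)|_N$, and so
\begin{equation*}
\langle w_I(N) \smile u|_N, [N] \rangle =
\langle w_I(V) \smile u \smile [N]^V, [V] \rangle
\quad \text{for all } u \in H^*(V; \Z/2).
\end{equation*}
The right-hand side is additive in $[N]^V$. By Theorem~\ref{th-CF}, the
inclusion $M \hookrightarrow V$ is bordant to the natural regular map from
the disjoint union $Z_1 \sqcup \cdots \sqcup Z_s$ into $V$.

Theorem~\ref{th-NT} now approximates this inclusion by a map
$j \circ \theta$, with $\theta \colon M \to W$ a diffeomorphism and
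$j \colon W \to V$ regular. If the approximation is close enough, $j$ is a
smooth embedding with trivial normal bundle. Lemma~\ref{lem-move} then yields
an embedding $e \colon M \to V$, as close to the inclusion as we wish in the
$\Cinf$ topology, whose image is an algebraic submanifold. Using a tubular
neighborhood of $M$, extend $e$ to a diffeomorphism $\Phi$ of $V$ close to
the identity. The map $f \circ \Phi^{-1}$ is close to $f$ and has $0$ as a
regular value, with fiber $e(M)$. Lemma~\ref{lem-approx} applies to it, and
\ref{A1} follows.
\end{proof}

\end{document}
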